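\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp mean-field limit for cross diffusion]{The sharp rate in the
mean-field limit for cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A stochastic system of $n$ species with $N$ particles each, interacting through
potentials of range $\eta$, is compared path by path with the diffusion processes
associated to a local cross-diffusion system. The root-mean-square error is shown to be
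of order $\eta^2+(N\eta^d)^{-1/2}$ as soon as $N\eta^d$ exceeds a power of $\log N$,
and a matching lower bound is proved. The interactions need not be reciprocal, and
smallness of the initial data is replaced by a linear stability condition. The proof
rests on an expansion of the Kolmogorov equation to high order, whose terms are
controlled by means of the reflection symmetry of the model.
\end{abstract}

\maketitle

\section{Introduction}

Populations that diffuse and react to each other's density gradients are described by
the cross-diffusion system
\begin{equation}\label{1.cds}
  \pa_t u_i-\sigma_i\Delta u_i=\diver\bigg(\sum_{j=1}^n a_{ij}u_i\na u_j\bigg)
  \quad\mbox{in }\R^d,\qquad u_i(0)=u_i^0,\quad i=1,\ldots,n,
\end{equation}
with $\sigma_i>0$ and $a_{ij}\in\R$. Chen, Daus, and J\"ungel \cite{CDJ} derived it
from a particle model in which the number $N$ of particles is exponentially large in
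terms of the interaction range $\eta$. One expects that it is enough for each particle
to have many neighbors, that is, $N\eta^d\gg1$. We prove this up to a power of
$\log N$ and determine the exact order of the error.

\subsection{Setting of the problem}

Given potentials $V_{ij}$, we set $V_{ij}^\eta=\eta^{-d}V_{ij}(\cdot/\eta)$ and
$a_{ij}=\int V_{ij}dx$. The particles and their limiting counterparts solve
\begin{align}
  dX_i^k&=-\sum_{j=1}^n\frac1N\sum_{l=1}^N\na V_{ij}^\eta(X_i^k-X_j^l)dt
  +\sqrt{2\sigma_i}\,dW_i^k, \label{1.X}\\
  d\widehat X_i^k&=-\sum_{j=1}^na_{ij}\na u_j(\widehat X_i^k,t)dt
  +\sqrt{2\sigma_i}\,dW_i^k,\qquad X_i^k(0)=\widehat X_i^k(0)=\xi_i^k, \label{1.hatX}
\end{align}
for $i\le n$ and $k\le N$. The variables $\xi_i^1,\ldots,\xi_i^N$ are independent with
density $u_i^0$. The Brownian motions $W_i^k$ are independent of each other and of the
initial data, and $(\F_t)$ is the filtration generated by all of them. The nonlocal
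system
\begin{equation}\label{1.nonloc}
  \pa_tu_{\eta,i}-\sigma_i\Delta u_{\eta,i}
  =\diver\bigg(\sum_{j=1}^nu_{\eta,i}\na V_{ij}^\eta*u_{\eta,j}\bigg),
  \qquad u_{\eta,i}(0)=u_i^0,
\end{equation}
serves as an intermediate model. Our aim is to estimate $Z_i^k=X_i^k-\widehat X_i^k$.

\subsection{State of the art}

Moderate interactions go back to Oelschl\"ager \cite{Oel}, who obtained the viscous
porous-medium equation (the case $n=1$) for algebraic scalings with $N\eta^{d+2}\gg1$.
Trajectorial results for moderate interactions begin with \cite{MeRo}, and
relative-entropy estimates for $n=1$ can be found in \cite{CHH}. Recently, Kim and Park
\cite{KiPa} reached the full regime $N\eta^d\to\infty$ for porous-medium equations.
They use the gradient-flow structure of a single repulsive species and bound a
modulated free energy by $C(\eta+(N\eta^d)^{-1/2})$. This estimate concerns the law of
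the particles at fixed times.

For systems, the main theorem of \cite{CDJ} bounds the pathwise error by $C\eta$ if
$u^0$ is small in $H^s$, $s>d/2+2$, and $\eta^{-2d-4}\le\eps\log N$ with $\eps$ small.
Li, Yin, and Zhang \cite{LYZ} deduced $L^q$ convergence of the marginals under the same
scaling. Other local cross-diffusion systems were derived in \cite{CaGu,CDHJ}, again
with logarithmic scaling; see \cite{CGH} for multi-species models with a nonlocal limit.

We borrow several ideas. Writing a time integral as a martingale plus a small corrector
is the method of Kipnis and Varadhan \cite{KiVa}. High-order expansions based on
backward equations were used for mean-field systems in \cite{CST,CFIR}. That a symmetry
can exclude an effective drift on all scales is familiar from Bricmont and Kupiainen
\cite{BrKu}, and our induction is close in spirit to the flow-equation method
\cite{Duch}.

\subsection{Main results}

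We fix $T>0$, write $\widehat V(\xi)=\int V(x)e^{-\mathrm i\xi\cdot x}dx$, and assume:
\begin{itemize}
\item[(A1)] The functions $V_{ij}\in C_0^\infty(B_1(0))$ are even.
\item[(A2)] The $u_i^0$ are probability densities, and \eqref{1.cds} has a solution
$u\in L^\infty(0,T;C_b^{2,\alpha})\cap L^1(0,T;C_b^{3,\alpha})$ for some
$\alpha\in(0,1)$.
\item[(A3)] For all $c$ in the closure $\mathcal K$ of the range of $u$ and all
$\xi\in\R^d$, the eigenvalues of
$A_c(\xi)=(\sigma_i\delta_{ij}+c_i\widehat V_{ij}(\xi))_{ij}$ have positive real parts.
\end{itemize}
Assumption (A3) says that the values of $u$ are linearly stable at every wavelength.
The small solutions of \cite[Proposition 2]{CDJ} belong to
$L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1})$, so (A2) holds if $s>d/2+2$. Taking the
constant in the smallness condition at least as large as the norm of the embedding
$H^s\hookrightarrow L^\infty$, we have $u_i\sum_j\|V_{ij}\|_{L^1}<\sigma_i$, and (A3)
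follows from Gershgorin's theorem.

Large solutions are admissible too. Let $V_{ij}=a_{ij}V$ with $\widehat V\ge0$, and let
$(\pi_ia_{ij})$ have a positive semidefinite symmetric part for some $\pi_i>0$. Then
(A3) holds for all $c\ge0$, as one sees by multiplying the block of $A_c$ with $c_i>0$
by $\operatorname{diag}(\pi_i/c_i)$.

\begin{theorem}[Error estimate]\label{thm.main}
Let {\rm (A1)--(A3)} hold. There exist $q>0$, depending only on $d$, and constants
$C,\eta_0>0$ such that, whenever $\eta\le\eta_0$, $N\ge3$, and
$N\eta^d\ge(\log N)^q$,
\begin{align}
  \max_{i,k}\Big(\E\sup_{t\le T}|Z_i^k(t)|^2\Big)^{1/2}
  &\le C\bigg(\eta^2+\frac{1}{\sqrt{N\eta^d}}\bigg), \label{1.one}\\
  \E\bigg(\sum_{i=1}^n\sup_{t\le T}\max_{k\le N}|Z_i^k(t)|\bigg)
  &\le C\bigg(\eta^2+\sqrt{\frac{\log N}{N\eta^d}}\bigg). \label{1.all}
\end{align}
\end{theorem}

This covers $\eta=N^{-\beta/d}$ for every $\beta\in(0,1)$. The choice
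$\eta=N^{-1/(d+4)}$ gives the rate $N^{-2/(d+4)}$ in \eqref{1.one}, whereas the best
rate allowed by \cite{CDJ} is $(\log N)^{-1/(2d+4)}$.

\begin{theorem}[Optimality]\label{thm.opt}
Assume in addition that $u\in L^\infty(0,T;C_b^{3,\alpha})$, and let $i$ be such that
$$
  u_i^0\sum_{j=1}^n\int_{\R^d}V_{ij}(z)(z\cdot\na)^2\na u_j^0\,dz\not\equiv0 .
$$
Then, after decreasing $\eta_0$, we have in the whole range of Theorem \ref{thm.main}
$$
  \Big(\E\sup_{t\le T}|Z_i^k(t)|^2\Big)^{1/2}
  \ge\frac1C\bigg(\eta^2+\frac{1}{\sqrt{N\eta^d}}\bigg).
$$
\end{theorem}

We require smooth potentials, while \cite{CDJ} works with $C^2$ potentials. The
exponent $q$ is not optimized, and the range $1\ll N\eta^d<(\log N)^q$ remains open.
We do not prove that the logarithm in \eqref{1.all} is necessary.

Let us explain the proof. The force in \eqref{1.X} fluctuates by
$(N\eta^{d+2})^{-1/2}$, which may diverge, so the two drifts are close only after
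averaging in time. To perform this averaging, we solve the Kolmogorov equation of the
empirical measures by a truncated Dyson series. A direct estimate of its terms loses
powers of $\eta$. However, the currents that occur are odd under reflections and
therefore vanish on constant densities. This reduces the loss to logarithms, which the
large number of neighbors absorbs.

Section \ref{sec.pde} compares \eqref{1.nonloc} with \eqref{1.cds}, and Section
\ref{sec.exp} contains the expansion. It is applied to the empirical measures in
Section \ref{sec.emp}. The theorems are proved in Sections \ref{sec.main} and
\ref{sec.opt}, and some tools are collected in the appendix. Constants $C$ depend only
on $d,n,T,\sigma,V,u$. We write $\ell_t=\sqrt{1+t}$ and $a\vee b=\max\{a,b\}$.

\section{Error estimate for the nonlocal system \eqref{1.nonloc}}\label{sec.pde}

Set $B(f,g)_i=f_i\sum_j\na V_{ij}*g_j$. For $c\in\mathcal K$, the operator
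$\Lambda_cf=(\sigma_i\Delta f_i)_i+\diver B(c,f)$ generates the semigroup $P_t=P_t^c$
with symbol $\exp(-t|\xi|^2A_c(\xi))$. We identify $P_t$ with its kernel.

\begin{lemma}[Frozen semigroup]\label{lem.ker}
There is $\gamma>0$ such that, uniformly in $c\in\mathcal K$ and for each $m\ge0$,
we have $|e^{-sA_c(\xi)}|\le Ce^{-\gamma s}$ for $s\ge0$ and
\begin{gather*}
  |\na^mP_t(y)|\le C_mt^{-(d+m)/2}e^{-3|y|/\sqrt t}\quad(t\ge1),\\
  \int\Big(1+\frac{|y|}{\sqrt t}\Big)e^{2|y|/\ell_t}|\na^mP_t(y)|dy\le C_mt^{-m/2}
  \quad(t>0).
\end{gather*}
\end{lemma}

\begin{proof}
Since $A_c(\xi)\to\operatorname{diag}(\sigma_i)$ as $|\xi|\to\infty$, the matrices
$A_c(\xi)$ lie in a compact set of matrices with spectrum in the open right half-plane.
This gives the first bound. Let $\zeta=\xi+\mathrm i\xi'$ with $|\xi'|\le3$. As
$\widehat V$ is entire and decays rapidly in strips,
$(\zeta\cdot\zeta)A_c(\zeta)=|\xi|^2A_c(\xi)+O(|\xi||\xi'|+|\xi'|^2)$. By Gronwall's
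lemma, the symbol at $\zeta$ is bounded by $C\exp(-\gamma t|\xi|^2/2+Ct|\xi'|^2)$.
Shifting the contour by $\xi'=3y/(|y|\sqrt t)$ proves both estimates for $t\ge1$.

For $t\le1$, we use
$P_t=e^{t\sigma\Delta}+\int_0^te^{(t-r)\sigma\Delta}(c_i\Delta V_{ij})*P_r\,dr$. It
shows that $P_t$ is bounded in $L^1(e^{3|y|}dy)$. Placing the derivatives on $V$, we see
that each derivative of the integral term is $O(t)$ in this space.
\end{proof}

For fixed $\eta$, the McKean--Vlasov equation associated to \eqref{1.nonloc} has a
bounded Lipschitz kernel and is well posed \cite[Theorem I.1.1]{Szn}. Its drift is
bounded with all spatial derivatives, so its densities form a solution
$u_\eta\in C([0,T];C_b^1)$ to \eqref{1.nonloc}.

\begin{lemma}[Nonlocal-to-local limit]\label{lem.pde}
For small $\eta$, the function $y(t)=\|(u_\eta-u)(t)\|_{C^1}$ satisfies $y\le\eta$ and
$\int_0^Ty\,dt\le C\eta^2$. If $u\in L^\infty(0,T;C_b^{3,\alpha})$, then
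$y(t)\le C\eta^2t^{\alpha/4}$.
\end{lemma}

\begin{proof}
In this proof, $B$, $\Lambda_c$, and $P_t$ are formed with $V^\eta$. By scaling, the last
estimate of Lemma \ref{lem.ker} remains true without the exponential weight. The
difference $w=u_\eta-u$ solves
$$
  \pa_tw=\Lambda_cw+\diver\big(B(u-c,w)+B(w,u+w)+f\big),\quad
  f_i=u_i\sum_j(V_{ij}^\eta*\na u_j-a_{ij}\na u_j).
$$
Since $V_{ij}$ is even, Taylor's formula gives $\|f\|_{L^\infty}\le C\eta^{1+\alpha}$,
$\|f\|_{C^\alpha}\le C\eta$, and $\|f\|_{C^\alpha}\le C\eta^2\|u\|_{C^{3,\alpha}}$. By
interpolation, $\|f\|_{C^{\alpha/2}}\le C\eta^{1+\alpha/2}$.

To estimate $w$ and $\na w$ at $(x,t)$, we use Duhamel's formula with $c=u(x,t)$. We
have $|u(x',r)-c|\le C(|x'-x|+\sqrt{t-r})$,
$\|B(w,u+w)\|_{C^1}\le Cy(1+y/\eta)$, and $\int\na^2P_t=0$. Hence, as long as
$y\le\eta$,
$$
  y(t)\le C\int_0^t\frac{y(r)}{\sqrt{t-r}}dr
  +C\int_0^t(t-r)^{\alpha/4-1}\|f(r)\|_{C^{\alpha/2}}dr .
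$$
Lemma \ref{lem.std}(i) yields $y\le C\eta^{1+\alpha/2}$, so $y\le\eta$ persists up to
time $T$. The other two claims follow from the same inequality and the third bound
for $f$.
\end{proof}

\section{Expansion of the Kolmogorov equation}\label{sec.exp}

This section is deterministic, and lengths are measured in units of $\eta$. Let $M$ be a
large integer, $\eps=M^{-13}$, $c\in\mathcal K$, and $\kappa\in\mathbb C$ with
$|\kappa|\le1$. All constants are independent of $M$, $c$, and $\kappa$.

\subsection{Fields and currents}

For a complex tempered distribution $h=(h_p)$ with finitely many components, we set
$$
  |h|_x=\max_p\sup\big\{|\langle h_p,\phi\rangle|:\phi\in C_0^\infty(B_1(x)),\
  \|\phi\|_{C^{d+2}}\le1\big\},\qquad\|h\|=\sup_x|h|_x,
$$
and for test functions $\|\psi\|_\sharp=\int\|\psi\|_{C^{d+2}(B_1(x))}dx$. The
decomposition $h=\int\chi(\cdot-x)h\,dx$, where $\chi\in C_0^\infty(B_1(0))$ has
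integral one, shows that
\begin{equation}\label{3.pair}
  |\langle h,\psi\rangle|\le C\int|h|_x\|\psi\|_{C^{d+2}(B_1(x))}dx
  \le C\|h\|\|\psi\|_\sharp .
\end{equation}

Our variable is $\theta=(v,\varrho,\nu)$, where $v$ and $\varrho$ have $n$ components and
$\nu$ has one. They will represent the variation of the mean density, the fluctuation,
and a tagged particle of the first species. Let
$\Lambda\theta=(\Lambda_cv,\Lambda_c\varrho,\sigma_1\Delta\nu)$, and denote its semigroup
again by $P_t$. The norm $\|\theta\|_*=\sup_{t\ge0}\|P_t\theta\|$ is equivalent to
$\|\theta\|$, agrees with it on constants, and does not increase under $P_t$. For
enlarged variables $\zeta=(\theta,g_1,g_2)$, we put
$\|\zeta\|_*=\max\{\|\theta\|_*,\|g_1\|,\|g_2\|\}$.

A \emph{polynomial} is a finite sum $\sum_m\langle\zeta^{\otimes m},\varphi_m\rangle$
with Schwartz kernels $\varphi_m$. A \emph{field} is a distribution-valued map $F$ that
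commutes with the translations $\tau_ah=h(\cdot+a)$ and for which
$\langle F(\cdot),\phi\rangle$ is a polynomial of bounded degree, with kernels depending
continuously on the Schwartz function $\phi$. By the kernel theorem, compositions of
fields are fields. A field $F(\theta)$ is a \emph{current} if
$F(\check\theta)=-F(\theta)\check{\ }$, where $\check h(x)=h(-x)$. If $\theta$ is constant,
then $F(\theta)$ is both constant and odd. Thus \emph{currents vanish on constants}.

For $\ell\ge1$, we define
\begin{gather*}
  k_F(y)=\sup\big\{|DF(\zeta)h|_0:\|\zeta\|_*\le\eps,\ \|h\|\le1,\
  \operatorname{supp}h\subset B_1(y)\big\},\\
  [F]_\ell=\int k_F(y)e^{|y|/\ell}dy,\qquad
  \{F\}_\ell=[F]_\ell+\ell\sup_{|a|\le1}[\tau_aF-F]_\ell .
\end{gather*}
The first seminorm measures locality at scale $\ell$ and decreases with $\ell$. The second
one also measures smoothness at that scale. We call a measure $\pi$ a \emph{majorant} of a
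linear map $A$ if $|Ah|_x\le\int|h|_{x+y}\pi(dy)$ for all $h$ and $x$. The following
rules will be used repeatedly.
\begin{itemize}
\item[(R1)] By the decomposition above, $Ck_F(y)dy$ is a majorant of $DF(\zeta)$ for
$\|\zeta\|_*\le\eps$. Conversely, a common majorant $\pi$ of these maps satisfies
$k_F(y)\le\pi(B_2(y))$, so $[F]_\ell\le C\int e^{|y|/\ell}d\pi$. Majorants are convolved
under composition. If $F(0)=0$, then $\|F(\zeta)\|\le C\eps[F]_\ell$ for
$\|\zeta\|_*\le\eps$.
\item[(R2)] Let $\deg F\le2M$. By Lemma \ref{lem.poly}, $DF(\zeta)$ has the majorant
$CR^{2M}k_F$ if $\|\zeta\|_*\le R\eps$, $R\ge1$. By Cauchy's estimate,
$D^2F(\zeta)[\cdot,h']$ then has the majorant $CM\eps^{-1}\|h'\|k_F$ if
$\|\zeta\|_*\le(1+4/M)\eps$.
\end{itemize}

The next lemma says that a current is small on slowly varying densities.

\begin{lemma}[Gain from the symmetry]\label{lem.gain}
Let $F$ be a current of degree at most $2M$, and let $\ell,\ell'\ge1$. Let $\Gamma$ be a
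field with $\Gamma(0)=0$, $\{\Gamma\}_{\ell'}\le C$, and
$\|\Gamma(\zeta)\|_*\le(1+2/M)\eps$ for $\|\zeta\|_*\le\eps$. Then
$$
  [F\circ\Gamma]_{\ell\vee\ell'}\le CM\frac{\ell}{\ell\vee\ell'}[F]_\ell .
$$
\end{lemma}

\begin{proof}
If $\ell'<2\ell$, this follows from (R1) and (R2). Let $\ell'\ge2\ell$. We choose a real
$\varphi\in C_0^\infty(B_1(0))$ with $\|\varphi\|_{C^{d+2}}\le1$ and
$(1+1/M)\int\varphi\ge\|1\|$, and we set
$\bar h_x=\langle h,\varphi(\cdot-x)\rangle/\int\varphi$. Viewed as a constant
distribution, it satisfies $\|\bar h_x\|_*\le(1+1/M)|h|_x$. Moreover,
\begin{equation}\label{3.poinc}
  |h-\bar h_x|_{x+y}\le\int|\tau_ah-h|_{x+y'}\,\pi_y(da,dy'),
\end{equation}
where the measure $\pi_y$ is independent of $h$ and $x$, is supported in
$\{|a|\le1,\ |y'|\le|y|+1\}$, and has mass at most $C(1+|y|)$. Indeed, the difference
between $h$ and the function $x'\mapsto\bar h_{x'}$ is an average of $h-\tau_ah$. The
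difference $\bar h_{x'}-\bar h_x$, for $x'\in B_1(x+y)$, is estimated by cutting the
segment $[x,x']$ into steps $a$ of length at most one and using
$|\bar h_{x''+a}-\bar h_{x''}|\le C|\tau_ah-h|_{x''}$.

Let $\theta=\Gamma(\zeta)$ and $h=D\Gamma(\zeta)h'$. Since $F$ vanishes on constants,
$DF(\bar\theta_x)\bar h_x=0$, and
$$
  DF(\theta)h=DF(\theta)(h-\bar h_x)
  +\int_0^1D^2F\big(\bar\theta_x+r(\theta-\bar\theta_x)\big)
  [\theta-\bar\theta_x,\bar h_x]dr .
$$
By (R1) and \eqref{3.poinc}, $|\theta-\bar\theta_x|_{x+y}\le C\eps(1+|y|)/\ell'$. Thus
(R2) gives
$$
  |DF(\theta)h|_x\le C\int k_F(y)\bigg(\int|\tau_ah-h|_{x+y'}\,\pi_y(da,dy')
  +\frac{M(1+|y|)}{\ell'}|h|_x\bigg)dy .
$$
The maps $h'\mapsto h$ and $h'\mapsto\tau_ah-h$ have majorants whose integrals against
$e^{|\cdot|/\ell'}$ are at most $C$ and $C/\ell'$, respectively. Consequently,
$$
  [F\circ\Gamma]_{\ell'}\le\frac{CM}{\ell'}\int k_F(y)(1+|y|)e^{|y|/\ell'}dy
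  \le CM\frac{\ell}{\ell'}[F]_\ell ,
$$
which finishes the proof.
\end{proof}

\subsection{The Dyson series}

We introduce the nonlinearity
$$
  J(\theta)=\Big(B(v,v),\ B(v,\varrho)+B(\varrho,v+\kappa\varrho),\
  \nu\sum_j\na V_{1j}*(v_j+\kappa\varrho_j)\Big).
$$
It is a current by (A1), and $[J]_1\le C\eps$. The covariance matrix $\mathcal C(\theta)$
has the nonzero entries
$$
  \mathcal C_{\varrho_j\varrho_j}=\eps^6\sigma_j(c_j+v_j+\kappa\varrho_j),\qquad
  \mathcal C_{\varrho_1\nu}=\mathcal C_{\nu\varrho_1}=\eps^6\kappa\sigma_1\nu .
$$
For a bilinear form $b$, and with unit vectors $e_p$, let
$$
  \Tr_\theta b=\sum_{p,p'}\sum_{a=1}^d\big\langle\mathcal C_{pp'}(\theta),\
  y\mapsto b(e_p\pa_a\delta_y,e_{p'}\pa_a\delta_y)\big\rangle .
$$
On polynomials, we define
\begin{gather*}
  \mathcal L_0f=Df[\Lambda\theta],\qquad
  \mathcal Vf=Df[\diver J(\theta)]+\Tr_\theta D^2f,\\
  \T_t^0f=f\circ P_t,\qquad\T_t^mf=\int_0^t\T_{t-s}^0\mathcal V\T_s^{m-1}f\,ds .
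\end{gather*}
These operations preserve Schwartz kernels and commute with translations and the
reflection. So they act on fields, through $\langle F,\phi\rangle$, and map currents to
currents. The operator $\T_t^m$ raises the degree by at most $m$. To a field $F(\theta)$,
we associate the field $\dot F(\theta,g)=DF(\theta)\diver g$.

\begin{proposition}[Bounds for the Dyson series]\label{prop.exp}
Let $M$ be sufficiently large, $0\le m\le M$, $0<t\le e^M$, and $\ell\ge1$. Every current
$F$ of degree at most $2M-m$ satisfies
\begin{equation}\label{3.T}
  [\T_t^mF]_{\ell\vee\ell_t}+\sqrt t\,[(\T_t^mF)^{\textstyle\cdot}]_{\ell\vee\ell_t}
  \le M^{3-5m}\frac{\ell}{\ell\vee\ell_t}[F]_\ell .
\end{equation}
\end{proposition}

\begin{proof}
The formal power series $\T_t=\sum_mz^m\T_t^m$ solves
$\pa_t\T_t=\mathcal L_z\T_t=\T_t\mathcal L_z$ with
$\mathcal L_z=\mathcal L_0+z\mathcal V$. Let $G_t=\sum_mz^mG_t^m$ be the image of the
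identity field under $\T_t$. Then $\pa_tG_t=\Lambda G_t+z\diver\T_tJ$, that is,
\begin{equation}\label{3.G}
  G_t^0=P_t,\qquad G_t^m=\int_0^tP_{t-s}\diver\T_s^{m-1}J\,ds\quad(m\ge1).
\end{equation}
By the chain rule, $(\mathcal L_z-\pa_s)(F\circ G_s)=zQ_sF$, where
$$
  Q_sF=\sum_mz^mQ_s^mF=\Tr_\theta\big(D^2F(G_s)[DG_s\,\cdot\,,DG_s\,\cdot\,]\big).
$$
Differentiating $\T_{t-s}(F\circ G_s)$ in $s$, and writing $\Pi_m$ for the coefficient of
$z^m$, we obtain
\begin{equation}\label{3.rec}
  \T_t^mF=\Pi_m(F\circ G_t)+\sum_{m'<m}\int_0^t\T_{t-s}^{m-1-m'}Q_s^{m'}F\,ds .
\end{equation}
Here $Q_s^{m'}F$ is a current of degree less than $\deg F+m'$. We argue by induction and
suppose that \eqref{3.T} holds for all orders less than $m$.

\emph{Step 1: The fields $G$.} Lemma \ref{lem.ker} gives
$\{G_t^0\}_{\ell_t}+\sqrt t\{\dot G_t^0\}_{\ell_t}\le C$. It also shows that $\na P_r$ and
$(\tau_a-1)\na P_r$, $|a|\le1$, have norms at most $Cr^{-1/2}$ and $Cr^{-1/2}\ell_r^{-1}$
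in $L^1(e^{|y|/\ell_r}dy)$. For $1\le m'\le m$, we infer from \eqref{3.G} and the
induction hypothesis that
\begin{equation}\label{3.Gm}
  \{G_t^{m'}\}_{\ell_t}+\sqrt t\{\dot G_t^{m'}\}_{\ell_t}
  \le C\eps M^{8-5m'}\int_0^t
  \frac{\sqrt t\,\ell_t\,ds}{\sqrt{t-s}\,\ell_{t-s}\sqrt s\,\ell_s}
  \le M^{-3-5m'},
\end{equation}
because the integral is at most $C\log(2+t)\le CM$.

\emph{Step 2: Compositions.} For $|z|=M^5$ and $s\le t$, set
$$
  \Gamma_0=\sum_{m'\le m}z^{m'}G_s^{m'},\quad
  \Gamma_1=\sqrt s\,\dot\Gamma_0(\theta,g_1),\quad
  \Gamma_2=\begin{cases}\sqrt s\,\dot\Gamma_0(\theta,g_2)&(s\ge1),\\
  D\Gamma_0(\theta)g_2&(s<1).\end{cases}
$$
These fields vanish at zero. By \eqref{3.Gm}, $\{\Gamma_0-P_s\}_{\ell_s}\le M^{-2}$, so
$\|\Gamma_0(\theta)\|_*\le(1+1/M)\eps$ for $\|\theta\|_*\le\eps$. By \eqref{3.Gm} and (R2),
$\{\Gamma_p\}_{\ell_s}\le C$ for $p=0,1,2$. Hence Lemma \ref{lem.gain} applies to
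$\Gamma_0+z_1\Gamma_1+z_2\Gamma_2$ with $|z_1|,|z_2|\le1/(CM)$. Let
$H^{m'}=\Pi_{m'}D^2F(\Gamma_0)[\Gamma_1,\Gamma_2]$. Cauchy's formula in $z,z_1,z_2$ yields,
for $m'\le m$,
\begin{equation}\label{3.comp}
\begin{aligned}
  &[\Pi_{m'}(F\circ G_s)]_{\ell\vee\ell_s}
  +\sqrt s\,[\Pi_{m'}(F\circ G_s)^{\textstyle\cdot}]_{\ell\vee\ell_s}
  +M^{-1}[H^{m'}]_{\ell\vee\ell_s}\\
  &\qquad\le CM^{2-5m'}\frac{\ell}{\ell\vee\ell_s}[F]_\ell .
\end{aligned}
\end{equation}

\emph{Step 3: The trace.} In $Q_s^{m'}F$, the entries of $\mathcal C(\theta)$ are paired
with functions
$y\mapsto\Pi_{m'}D^2F(G_s)[DG_s\pa_a\delta_y,DG_s\pa_a\delta_y]$; we omit the unit vectors.
Their derivatives of order at most $d+2$ are linear combinations of terms
$$
  H^{m'}(\theta,\pa^\beta\delta_y,\pa^{\beta'}\delta_y),\qquad|\beta|,|\beta'|\le d+2,
$$
with coefficients $O(s^{-1/2}\ell_s^{-1})$. For $s\ge1$, this is the Leibniz rule. For
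$s<1$, we also use the symmetry of $D^2F$ to place the factor that receives fewer
derivatives, hence at most $d+1$, in the second slot.

Now we differentiate in $\theta$ and estimate $|\cdot|_0$ by \eqref{3.pair}. Write
$k=k_{H^{m'}}$. The terms displayed above are bounded by $C\eps^{-1}k(x)$ for
$y\in B_1(x)$, so differentiating $\mathcal C$ produces the majorant $C\eps^5k$. If
$\|h\|\le1$ and $\operatorname{supp}h\subset B_1(x)$, the bilinear map
$D_\theta H^{m'}(\theta,\cdot,\cdot)h$ has norm at most $\eps^{-2}k(x)$. By Lemma
\ref{lem.diag} and $\|\mathcal C(\theta)\|\le C\eps^6$, differentiating $H^{m'}$ therefore
contributes at most $C\eps^4k(x)$. Together with \eqref{3.comp}, this shows that
\begin{equation}\label{3.Q}
  [Q_s^{m'}F]_{\ell\vee\ell_s}\le\frac{C\eps^4M^{3-5m'}}{\sqrt s\,\ell_s}\,
  \frac{\ell}{\ell\vee\ell_s}[F]_\ell .
\end{equation}

\emph{Step 4: Conclusion.} We apply the induction hypothesis to $Q_s^{m'}F$ at scale
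$\ell\vee\ell_s$. The two gains combine to
$$
  \frac{\ell}{\ell\vee\ell_s}\cdot\frac{\ell\vee\ell_s}{\ell\vee\ell_s\vee\ell_{t-s}}
  \le\frac{\sqrt2\,\ell}{\ell\vee\ell_t}.
$$
Moreover, $\int_0^t(1+\sqrt{t/(t-s)})s^{-1/2}\ell_s^{-1}ds\le CM$. By \eqref{3.rec},
\eqref{3.comp}, and \eqref{3.Q}, the left-hand side of \eqref{3.T} is at most
$C(M^2+\eps^4M^{13})M^{-5m}\ell(\ell\vee\ell_t)^{-1}[F]_\ell$. This proves \eqref{3.T} for
large $M$.
\end{proof}

\section{Estimates for the empirical measures}\label{sec.emp}

From now on,
\begin{gather*}
  \lambda=(N\eta^d)^{-1/2},\quad M=\lceil\log^2N\rceil,\quad\eps=M^{-13},\quad
  \kappa=\lambda\eps^{-3},\\
  L=\eps^3/\eta,\quad\omega=\eta\vee\lambda,\quad S=\omega^{-1/10},\quad T_\eta=T/\eta^2 .
\end{gather*}
Since $N\ge\eta^{-d}$, the number $N$ is large if $\eta_0$ is small. In $M^C$, the exponent
depends only on $d$, and $\omega_*$ stands for any quantity $M^C\omega^{1/40}$. We fix
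$q_0=q_0(d)$ so large that the finitely many quantities $\omega_*$ below are at most $1/M$
when $\omega\le M^{-q_0}$, and we take $q=4q_0+1$. Then $\lambda\le M^{-q_0}$.

We call $\eta\le M^{-q_0}$ the \emph{main case}. In the remaining case,
$\lambda\le N^{-1/3}$ is much smaller than any fixed power of $\eta/M$, and no averaging is
needed. ``With high probability'' means outside an event of probability at most
$N^Ce^{-M}$.

We rescale by
$$
  Y_{j,t}^l=\eta^{-1}X_j^l(\eta^2t),\quad\mu_j=\lambda^2\sum_l\delta_{Y_j^l},\quad
  \bar u_t(y)=u_\eta(\eta y,\eta^2t),\quad\rho=\mu-\bar u,
$$
keep the names of the rescaled Brownian motions and filtration, and put $Y=Y_1^1$. By
Lemma \ref{lem.pde},
\begin{equation}\label{4.u}
\begin{gathered}
  |\bar u_r(y)-u(\eta x,\eta^2t)|\le C\eta(|y-x|+\ell_{|t-r|}),\\
  \na\bar u_r(y)=\eta(\na u)(\eta y,\eta^2r)+O(\eta^2).
\end{gathered}
\end{equation}
It\^o's formula gives, for every $c\in\mathcal K$,
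\begin{equation}\label{4.rho}
  d\rho=\Lambda_c\rho\,dt
  +\diver\big(B(\bar u-c,\rho)+B(\rho,\bar u)+B(\rho,\rho)\big)dt+d\mathcal M,
\end{equation}
where $\langle d\mathcal M,\phi\rangle
=\lambda^2\sum_{j,l}\sqrt{2\sigma_j}\na\phi_j(Y_j^l)\cdot dW_j^l$. Let $\tau$ be the first
time at which $\|\rho_t\|\ge\lambda/\eps$. Before $\tau$, the mass of $\mu$ in any unit
ball is at most $C$. We will also use the splitting
\begin{equation}\label{4.split}
  \rho=e^{S\Delta}\rho+\diver g,\qquad g=-\int_0^S\na e^{r\Delta}\rho\,dr,\qquad
  \|g\|\le C\sqrt S\|\rho\| .
\end{equation}

In the next two lemmas, we are in the main case. We fix a \emph{window}
$[t_0,t_1]\subset[0,T_\eta]$ of length at most $L^2$ and an $\F_{t_0}$-measurable point
$x_0$, and we set
$$
  c=u(\eta x_0,\eta^2t_0),\qquad
  \theta_s=(v_s,\varrho_s,\nu_s)=(\bar u_s-c,\ \rho_s/\kappa,\ \delta_{Y_s}).
$$
Note that $\|\varrho_s\|\le\eps^2$ for $s<\tau$. The test functions $\psi$ and $\psi_r$ are
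smooth, $\F_{t_0}$-measurable, and supported in $B_{M^2L}(x_0)$. The component $v_s$ is small
only near $x_0$, but this suffices.

\begin{lemma}[Localization]\label{lem.loc}
Let $\Phi$ be a field of degree at most $2M$ with $\Phi(0)=0$, and let $\ell\le2L$ and
$s\in[t_0,t_1]$. If $\|\zeta-(v_s,0,\ldots,0)\|\le\eps/C_0$ with $C_0$ large, then
$$
  |\langle\Phi(\zeta),\psi\rangle|\le C\eps[\Phi]_\ell\|\psi\|_\sharp .
$$
If $\Phi$ is linear in a group of components of $\zeta$ that are supported in one unit ball,
then $\|\psi\|_\sharp$ can be replaced by $\|\psi\|_{C^{d+2}}$.
\end{lemma}

\begin{proof}
Let $\zeta'$ be obtained from $\zeta$ by subtracting the part of $v_s$ outside
$B_{3M^2L}(x_0)$. Inside this ball, $|v_s|\le CM^2\eps^3$ by \eqref{4.u}, so
$\|\zeta'\|_*\le\eps$. Both claims for $\zeta'$ follow from (R1) and \eqref{3.pair}. For the
second one, note that $|\Phi(\zeta')|_x\le C\eps\int_{B_2(y-x)}k_\Phi$, where $y$ is the
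center of the unit ball, and integrate in $x$. For $|x-x_0|\le2M^2L-1$, rule (R2) gives
$$
  |\Phi(\zeta)-\Phi(\zeta')|_x\le(C/\eps)^{2M}e^{-M^2/2}[\Phi]_\ell\le e^{-2M}[\Phi]_\ell .
$$
This remains negligible after integration over such $x$, since $(M^2L)^d\le N^C$.
\end{proof}

We need to average the currents $F_1=B(\varrho,\varrho)$ and
$F_2=\nu\sum_j\pa_1V_{1j}*\varrho_j$. Both satisfy $[F]_1\le C\eps$.

\begin{lemma}[Corrector]\label{lem.cor}
Let $F\in\{F_1,F_2\}$ and
$U_s=\sum_{m=0}^M\int_s^{t_1}\langle\T_{r-s}^mF,\psi_r\rangle dr$. For $t\in[t_0,t_1]$ with
$t<\tau$,
$$
  \int_{t_0}^t\langle F(\theta_s),\psi_s\rangle ds=U_{t_0}(\theta_{t_0})-U_t(\theta_t)
  +\sum_{j,l}\sqrt{2\sigma_j}\int_{t_0}^t\na_{Y_j^l}U_s(\theta_s)\cdot dW_j^l,
$$
up to an error of at most $e^{-M}\sup_r\|\psi_r\|_{C^{d+2}}$.
\end{lemma}

\begin{proof}
The operators $\mathcal L_0$ and $\mathcal V$ preserve the polynomials that are independent
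of $\nu$, as well as those that are linear in $\nu$. For such polynomials, the second
derivative in $\nu$ vanishes. Since $\lambda^2=\eps^6\kappa^2$, It\^o's formula shows that
the generator of $\theta_s$ acts on them as $\mathcal L_0+\mathcal V$. By construction,
$$
  (\pa_s+\mathcal L_0+\mathcal V)U_s=-\langle F,\psi_s\rangle
  +\int_s^{t_1}\mathcal V\langle\T_{r-s}^MF,\psi_r\rangle dr .
$$
By Proposition \ref{prop.exp} and Lemma \ref{lem.loc} (with $\nu$ rescaled by linearity),
$\langle\T_{r-s}^MF,\psi_r\rangle$ is at most $N^CM^{-5M}\|\psi_r\|_{C^{d+2}}$ within
distance $\eps^2$ of $\theta_s$. As $\|\diver J(\theta_s)\|\le N^C$, Cauchy's estimate and
Lemma \ref{lem.diag} give a bound of the same form for the last integral.
\end{proof}

\begin{lemma}[Uniform bound for the fluctuations]\label{lem.dens}
With high probability, $\|\rho_t\|\le C\lambda M$ for all $t\le T_\eta$. In the main case,
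also $\|e^{S\Delta}\rho_t\|\le\lambda\omega_*$ for all $t\le T_\eta$.
\end{lemma}

\begin{proof}
We treat $S'=0$ and, in the main case, $S'=S$ together. Fix $(x,t)$ and $\phi$ supported in
$B_2(x)$. Let $c=u(\eta x,\eta^2t)$ and $\phi_r=(P_{t-r}^c)^*e^{S'\Delta}\phi$. By Lemma
\ref{lem.ker},
\begin{equation}\label{4.phi}
  |\na^m\phi_r(y)|\le C\|\phi\|_{C^m}\ell^{-d-m}e^{-2|y-x|/\ell},\qquad\ell=\ell_{S'+t-r},
\end{equation}
and $\|\phi\|_{C^m}$ may be replaced by $\|\phi\|_{L^\infty}$ if $S'\vee(t-r)\ge1$.
Furthermore, $\|\na\phi_r\|_\sharp\le C(t-r)^{-1/2}\|\phi\|_{C^{d+2}}$. With
$t'=(t-1)\vee0$, equation \eqref{4.rho} gives
\begin{equation}\label{4.duh}
  \langle e^{S'\Delta}\rho_t,\phi\rangle=\langle\Xi,\phi\rangle
  +\int_0^t\langle\rho_r,\chi_r\rangle dr
  -\int_{t'}^t\langle B(\rho_r,\rho_r),\na\phi_r\rangle dr,
\end{equation}
where
\begin{align*}
  \langle\Xi,\phi\rangle&=\langle\rho_0,\phi_0\rangle
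  +\int_0^t\langle d\mathcal M_r,\phi_r\rangle
  -\int_0^{t'}\langle B(\rho_r,\rho_r),\na\phi_r\rangle dr,\\
  \chi_{r,j}&=\sum_iV_{ij}*\diver\big((\bar u_i-c_i)\na\phi_{r,i}\big)
  -\na\phi_{r,j}\cdot\sum_i\na V_{ji}*\bar u_i .
\end{align*}

\emph{Step 1: The term $\Xi$.} We estimate $L^M(\Omega)$ norms on the event $\{t<\tau\}$. By
\eqref{4.phi}, the variance of the first term and the quadratic variation of the second one
are at most $C\lambda^2\ell_{S'}^{-d}\|\phi\|_{C^1}^2$. By Lemma \ref{lem.std}, both terms
have norm at most $C\lambda M\ell_{S'}^{-d/2}\|\phi\|_{C^1}$. Outside the main case, the
third term is at most
$C\lambda^2\eps^{-2}\eta^{-1}\|\phi\|_{L^\infty}\le\lambda\|\phi\|_{L^\infty}$.

In the main case, we divide $[0,t']$ into $O(\eps^{-6})$ windows. We split $\na\phi_r$ by a
partition of unity at scale $L$, with centers $x_0\in L\mathbb Z^d$. Each piece $\psi_r$
satisfies
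$$
  \|\psi_r\|_\sharp\le A/\ell_{t_1-r},\qquad A=Ce^{-\eta|x_0-x|/C}\|\phi\|_{L^\infty}.
$$
We apply Lemma \ref{lem.cor} with $F=F_1$ and the frozen value belonging to this piece.
Proposition \ref{prop.exp} and Lemma \ref{lem.loc} yield
\begin{gather*}
  |U_{t_0}(\theta_{t_0})|\le\int_{t_0}^{t_1}\frac{CA\,dr}{\ell_{r-t_0}\ell_{t_1-r}}\le CA,\\
  |DU_s(\theta_s)\diver g|\le\int_s^{t_1}\frac{CA\|g\|\,dr}{\sqrt{r-s}\,\ell_{r-s}\ell_{t_1-r}}
  \le\frac{CAM\|g\|}{\ell_{t_1-s}} .
\end{gather*}
By Lemma \ref{lem.diag}, the martingale in Lemma \ref{lem.cor}, stopped at $\tau$, has
quadratic variation at most $CA^2M^3$. The numbers $A$ of all pieces add up to at most
$C\eps^{-3d-6}\|\phi\|_{L^\infty}$, and $B(\rho,\rho)=\kappa^2F_1$. So the third term has
norm at most $\lambda^2M^C\|\phi\|_{L^\infty}$.

Every test function in the definition of $|\cdot|_x$ is a Fourier series
$\sum_{p\in\mathbb Z^d}a_pe^{\mathrm ip\cdot y}$, with $|a_p|\le C(1+|p|)^{-d-2}$, times a
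fixed cutoff function supported in $B_2(x)$. Summing the above bounds over $p$ gives
\begin{equation}\label{4.Xi}
  \big\|1_{\{t<\tau\}}|\Xi|_x\big\|_{L^M(\Omega)}
  \le C\lambda M\ell_{S'}^{-d/2}+\lambda^2M^C .
\end{equation}
For $t=0$, the indicator can be omitted.

\emph{Step 2: The other terms.} Let $\|\phi\|_{C^{d+2}}\le1$ and $t<\tau$. The last term in
\eqref{4.duh} is at most $C\lambda^2\eps^{-2}$. By \eqref{4.u} and the bounds for $\phi_r$,
$\|\chi_r\|_\sharp\le C\eta(t-r)^{-1/2}$. If $S'=S$, also
$\|\na\chi_r\|_\sharp\le C\eta\ell_{t-r}^{-2}$. Here we use $\ell\le C/\eta$, and for the
$O(\eta^2)$ part of $\na\bar u$ we put the additional derivative on $V$. By \eqref{4.split},
in both cases,
$$
  \int_0^t|\langle\rho_r,\chi_r\rangle|dr
  \le C\eta\int_0^t\frac{\|e^{S'\Delta}\rho_r\|}{\sqrt{t-r}}dr+\eta\sqrt{S'}\lambda M^C .
$$

\emph{Step 3: Reduction to $N^C$ points.} The drifts of the particles and of the
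McKean--Vlasov processes are at most $CN$, and $T_\eta\le TN^2$. With high probability, no
particle moves farther than $N^4/2$, and $\|\rho_t-\rho_r\|\le\lambda^2$ whenever
$|t-r|\le N^{-6}$.

Tile $\R^d$ by cubes $Q$ of side $N^4$. Let $Q^*$ be the union of $Q$ and its neighbors, and
$p_Q=\sum_j\Prob(Y_{j,0}^1\in Q^*)$. Call $Q$ light if $p_Q\le N^{-2}$. The probability that
some light $Q^*$ initially contains $M$ particles of one species is at most
$\sum_{Q\text{ light}}(Np_Q)^M\le CN^{2-M}$. Recall that $\eta^d\bar u_j$ is the law of a
McKean--Vlasov process. It follows that, with high probability, $|\rho_t|_x\le CM\lambda^2$
within distance $N^4/4$ of the light cubes, and so $|e^{S'\Delta}\rho_t|_x\le CM\lambda^2$ on
them.

At most $CN^2$ cubes are not light. By a partition of unity, it therefore suffices to
consider $N^C$ deterministic points $(x,t)\in d^{-1}\mathbb Z^d\times N^{-6}\mathbb Z$. By
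Markov's inequality, with high probability the random variable in \eqref{4.Xi} is at most $e$
times its bound at all of these points.

\emph{Step 4: Conclusion.} We have shown that, with high probability,
$y(t)=\sup_{r\le t}\|e^{S'\Delta}\rho_r\|$ satisfies
$$
  y(t)\le C\lambda M\ell_{S'}^{-d/2}+\lambda M^C(\lambda+\eta\sqrt{S'})
  +C\eta\int_0^t\frac{y(r)}{\sqrt{t-r}}dr
$$
for $t=0$ and for $t<\tau$. We apply Lemma \ref{lem.std}(i) in the variable $\eta^2t\le T$.
For $S'=0$, it gives $y\le C\lambda M<\lambda/(2\eps)$, so $\tau>T_\eta$ by continuity. For
$S'=S$, it gives $y\le\lambda\omega_*$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}\label{sec.main}

After relabeling, we may consider $i=k=1$ and drop these indices. Let
$$
  b_\eta=\sum_j\na V_{1j}^\eta*u_{\eta,j},\quad b=\sum_ja_{1j}\na u_j,\quad
  I(t)=\int_0^t\sum_j(\na V_{1j}*\rho_{j,s})(Y_s)ds .
$$
By Lemma \ref{lem.pde}, $b_\eta$ is Lipschitz continuous in $x$ uniformly in $\eta$, and
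$\int_0^T\|b_\eta-b\|_{L^\infty}dt\le C\eta^2$. Subtracting \eqref{1.hatX} from \eqref{1.X},
we find that
\begin{equation}\label{5.Z}
  Z(t)=-\eta I(t/\eta^2)-\int_0^t\big(b_\eta(X,s)-b_\eta(\widehat X,s)\big)ds
  -\int_0^t(b_\eta-b)(\widehat X,s)ds,
\end{equation}
and Gronwall's lemma gives
\begin{equation}\label{5.gron}
  \sup_{t\le T}|Z(t)|\le C\eta^2+C\eta\sup_{t\le T_\eta}|I(t)| .
\end{equation}
Outside the main case, Lemma \ref{lem.dens} shows that $\eta|I|\le C\lambda M/\eta=o(\eta^2)$
with high probability.

We turn to the main case and study the first component $I_1$; the others are treated in the
same way. We divide $[0,T_\eta]$ into at most $M^C$ windows of length $L^2$, the last one
possibly shorter. In each window, we take $x_0=Y_{t_0}$ and a time-independent cutoff function
$\psi$ that equals one on $B_{M^2L/2}(x_0)$ and satisfies $\|\psi\|_{C^{d+2}}\le C$. Let
$\tau'\le\tau$ be the first time at which $|Y_s-x_0|\ge M^2L/4$ in the current window, or at
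which one of the two norms in Lemma \ref{lem.dens} reaches twice its bound. For
$s\in[t_0,t_1]$, we define the row-vector kernels
$$
  p_r=e^{r\sigma_1\Delta}\,\pa_1V_{1\cdot}*P_r^c,\qquad h_s=\int_0^{t_1-s}p_r\,dr .
$$
By Lemma \ref{lem.ker},
\begin{equation}\label{5.h}
  \int e^{|y|/\ell_r}\|\na^mp_r\|_{C^{d+2}(B_1(y))}dy\le C\ell_r^{-1-m},\qquad
  \int_0^\infty|\widehat{\na p_r}(\xi)|dr\le C|\widehat V(\xi)| .
\end{equation}
In particular, $\|\na h_s\|_\sharp\le CM$, and $\na h_s$ is bounded in every $H^m$.

\begin{lemma}[Martingale approximation]\label{lem.mart}
There is a martingale
$\NN_t=\sum_{j,l}\sqrt{2\sigma_j}\int_0^{t\wedge\tau'}H_j^l\cdot dW_j^l$ such that
$|I_1(t)-\NN_t|\le\lambda L\omega_*$ for $t\le\tau'\wedge T_\eta$, and
$$
  H_j^l=-\lambda^2(\na h_{s,j}+R_{s,j})(Y_s-Y_{j,s}^l)
  +1_{\{(j,l)=(1,1)\}}\big((\na h_s*\rho_s)(Y_s)+O(\lambda)\big),
$$
where $\int\sup_{B_1(x)}|R_s|^2dx\le CM^{-2}$.
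\end{lemma}

\begin{proof}
Before $\tau'$, we have $dI_1=\kappa\langle F_2(\theta_s),\psi\rangle ds$. So we apply Lemma
\ref{lem.cor} in each window and set $H_j^l=\kappa\na_{Y_j^l}U_s$.

The field $\T_r^mF_2$ is a polynomial in the parameter $\kappa$ of Section \ref{sec.exp}. We
write it as $\Phi_r^m+\kappa\Psi_r^m$, where $\Phi_r^m$ is its value at $\kappa=0$. Since
\eqref{3.T} holds for all complex $|\kappa|\le1$, Cauchy's formula shows that $\Psi_r^m$ obeys
the same bound up to a factor two. By Lemma \ref{lem.loc}, the fields $\Psi_r^m$ contribute at
most $\lambda^2M^CL$ to $\kappa U_s$. They contribute at most $\lambda^2M^C$ to its derivative
in the direction $\nu=\na\delta_Y$, and at most $\lambda M^C\|g\|$ to its derivative in the
direction $\rho=\diver g$.

For $\kappa=0$, the operators $\mathcal L_0$ and $\mathcal V$ preserve linearity in $\varrho$.
Hence $f_r^m(\rho,\nu)=\langle\Phi_r^m(v_s,\rho,\nu),\psi\rangle$ is bilinear, and the rest of
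$\kappa U_s$ equals $\sum_m\int_0^{t_1-s}f_r^m(\rho_s,\delta_{Y_s})dr$. Proposition
\ref{prop.exp} and the second part of Lemma \ref{lem.loc} give, for all $\rho$ and $g$,
\begin{gather*}
  |f_r^m(\rho,\delta_Y)|\le\frac{CM^{3-5m}}{\ell_r}\|\rho\|,\\
  |f_r^m(\diver g,\delta_Y)|+|f_r^m(\rho,\na\delta_Y)|
  \le\frac{CM^{3-5m}}{\sqrt r\,\ell_r}(\|g\|+\|\rho\|).
\end{gather*}
With \eqref{4.split}, we obtain
$$
  |\kappa U_s|\le M^C\big(L\|e^{S\Delta}\rho_s\|+\sqrt S\|\rho_s\|+\lambda^2L\big)
  \le\lambda L\omega_* .
$$
Summing over the windows proves the first claim.

In the term $m=0$, we may replace $\psi$ by one. The error is a Gaussian tail of size at most
$e^{-M}$, and the term becomes $(h_s*\rho_s)(Y_s)$. Its derivatives are the leading terms of
$H_j^l$. The terms $m\ge1$ contribute at most $CM^{-1}\|\rho_s\|\le C\lambda$ in the direction
$\na\delta_Y$ and at most $CM^{-1}\|g\|$ in the direction $\diver g$. The bound for $R_s$ now
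follows from Lemma \ref{lem.diag}.
\end{proof}

\begin{lemma}[Quadratic variation]\label{lem.qv}
With high probability, $\tau'>T_\eta$ and $\langle\NN\rangle_{T_\eta}\le C\lambda^2T_\eta$.
\end{lemma}

\begin{proof}
By the Sobolev embedding, $\int|f|^2d\mu_{j,s}\le C\|f\|_{H^d}^2$ for $s<\tau$. Thus Lemma
\ref{lem.mart} gives
$$
  d\langle\NN\rangle_s\le C(\lambda^2+\Theta_s)ds,\qquad
  \Theta_s=1_{\{s<\tau'\}}|(\na h_s*\rho_s)(Y_s)|^2\le\lambda^2M^C .
$$
By Lemma \ref{lem.std}(ii), with high probability $|I|\le\lambda M^CL\le L$ up to time
$\tau'\wedge T_\eta$, and the Brownian increments within each window are at most $ML$. The drift
due to $\bar u$ contributes at most $C\eta L^2\le L$ per window. So $|Y_s-x_0|\le CML$, and Lemma
\ref{lem.dens} implies that $\tau'>T_\eta$.

To remove the factor $M^C$, we claim that
\begin{equation}\label{5.cond}
  \E(\Theta_s\,|\,\F_{s'})\le C\lambda^2\qquad\mbox{if }s\le t_1,\ s':=s-S^2\ge t_0 .
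\end{equation}
We work on $\{s<\tau'\}$. Let $\varphi$ be the part of $\na h_s$ coming from $r\le S^2$. By
\eqref{4.split} and \eqref{5.h},
$$
  |(\na h_s-\varphi)*\rho_s|\le CM\|e^{S\Delta}\rho_s\|+CS^{-1/2}\|\rho_s\|\le\lambda\omega_* .
$$
The point $x=Y_{s'}+\sqrt{2\sigma_1}(W_1^1(s)-W_1^1(s'))$ satisfies
$|Y_s-x|\le CS^2(\eta+\lambda M)\le\omega_*$. Let $\rho'=\rho-\lambda^2\delta_Ye_1$ be the
fluctuation without the tagged particle. Up to an error $\lambda\omega_*$, it remains to estimate
$(\varphi*\rho_s')(x)$.

We condition on $\F_{s'}$ and the whole path of $W_1^1$. This fixes $x$ and $\varphi$, and the
other $W_j^l$ remain Brownian motions. The process $\rho'$ solves \eqref{4.rho}, with the tagged
noise omitted and with an additional current of norm $O(\lambda^2)$. We use Duhamel's formula on
$[s',s]$ with $c'=u(\eta x,\eta^2s)$ and $\phi_r=(P_{s-r}^{c'})^*\varphi(x-\cdot)$. By
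\eqref{4.split}, the initial term is at most $CM\|P_{S^2}^{c'}\rho'_{s'}\|\le\lambda\omega_*$.
Since
$$
  \int\Big(1+\frac{|y-x|}S\Big)\|\na\phi_r\|_{C^{d+2}(B_1(y))}dy\le CM,
$$
the drift terms are at most $S^2M^C(\eta S\lambda+\lambda^2)\le\lambda\omega_*$ by \eqref{4.u}.
By Plancherel's theorem and \eqref{5.h}, the martingale term, stopped at $\tau'$, has variance at
most
$$
  C\lambda^2\int_{s'}^s\|\na\phi_r\|_{H^d}^2dr\le C\lambda^2\|\varphi\|_{H^d}^2\le C\lambda^2 .
$$
This proves \eqref{5.cond}.

The first $S^2$ time units of all windows contribute at most $\lambda^2M^CS^2\le\lambda^2T_\eta$
to $\int\Theta_sds$, and we discard them. We cut $[0,T_\eta]$ into intervals of length $S^2$ and
apply Azuma's inequality separately to the even and the odd ones. In view of \eqref{5.cond}, with
high probability
$$
  \int_0^{T_\eta}\Theta_sds\le C\lambda^2T_\eta+\lambda^2M^CS\sqrt{T_\eta}\le C\lambda^2T_\eta ,
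$$
and the lemma follows.
\end{proof}

We can now finish the proof. Since $\eta L\le1$ and $\eta^2T_\eta=T$, Lemmas \ref{lem.mart},
\ref{lem.qv}, and \ref{lem.std}(ii) show in the main case that
\begin{equation}\label{5.tail}
  \Prob\Big(\eta\sup_{t\le T_\eta}|I(t)|>Cr\lambda\Big)\le Ce^{-r^2}+N^Ce^{-M},\qquad r\ge1 .
\end{equation}
In both cases, $\eta|I|\le C\eta^{-d-1}\le CN^2$ surely, while $N^Ce^{-M}$ decays faster than any
power of $N$. So the exceptional events are negligible in all moments. Estimate \eqref{1.one}
follows from \eqref{5.gron} by integrating \eqref{5.tail}. Estimate \eqref{1.all} follows in the
same way after a union bound over the $nN$ particles. \qed

\section{Proof of Theorem \ref{thm.opt}}\label{sec.opt}

Again, let $i=k=1$, and set $\mathcal E=\|\sup_{t\le T}|Z(t)|\|_{L^2(\Omega)}$.

\emph{Step 1: The term $\eta^2$.} The function
$\beta=\frac12\sum_j\int V_{1j}(z)(z\cdot\na)^2\na u_j\,dz$ is bounded and, by interpolation,
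uniformly continuous in $(x,t)$. Taylor's formula and Lemma \ref{lem.pde} give
$$
  b_\eta-b=\eta^2\big(\beta+O(\eta^\alpha+t^{\alpha/4})\big).
$$
By assumption, $\E|\beta(\xi_1^1,0)|^2>0$. So for a small fixed $t$, the last integral in
\eqref{5.Z} has $L^2(\Omega)$ norm at least $\eta^2/C$. In the main case, \eqref{5.tail} then
yields $\eta^2\le C(\mathcal E+\lambda)$. In the remaining case, it follows that
$\eta^2\le C\mathcal E+o(\eta^2)$, and $\lambda\le\eta^2$. It is therefore enough to show that
$\lambda\le C\mathcal E$ in the main case.

\emph{Step 2: The term $\lambda$.} The assumption provides $j_0$ and $x^*$ such that
$V_{1j_0}\not\equiv0$ and $c^*=u^0(x^*)$ satisfies $c_1^*c_{j_0}^*>0$. Let
$w=\widehat V_{1\cdot}(\sigma_1+A_{c^*})^{-1}$, so that
$$
  (\sigma_1+\sigma_{j_0})w_{j_0}+\sum_jc_j^*w_j\widehat V_{jj_0}=\widehat V_{1j_0}.
$$
Hence $c_j^*w_j\not\equiv0$ for some $j$, which we fix. By dominated convergence in Fourier
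space, $\na h_{s,j}$ converges in $C_b^{d+2}$, as $t_1-s\to\infty$ and $c\to c^*$, to the function
$K$ with $\widehat K=-\xi\xi_1|\xi|^{-2}w_j$. We choose $g\in C_0^\infty(\R^d;\R^d)$ with
$-c_j^*\int g\cdot K=2$.

Let $E_s$ be the event that $s<\tau'$, $t_1-s\ge S$, and $(\eta Y_s,\eta^2s)$ lies in a small
fixed neighborhood of $(x^*,0)$. Define
$$
  \NN'=\sum_{l:(j,l)\ne(1,1)}\int_0^{T_\eta}1_{E_s}\,g(Y_s-Y_{j,s}^l)\cdot dW_j^l .
$$
Then $\|\NN'\|_{L^2(\Omega)}\le C/(\lambda\eta)$. On $E_s$, the frozen value $c$ is close to $c^*$,
and $|\mu_{j,s}-c_j^*|_y$ is small for $y$ within a bounded distance of $Y_s$. By Lemma
\ref{lem.mart}, the covariation of $\NN$ and $\NN'$ grows on $E_s$ at the rate
$$
  -\sqrt{2\sigma_j}\,\big\langle\mu_{j,s},(g\cdot(\na h_{s,j}+R_{s,j}))(Y_s-\cdot)\big\rangle
  +O(\lambda^2)\ge\sqrt{2\sigma_j}.
$$
Since $u_1^0(x^*)>0$, Theorem \ref{thm.main} and Lemma \ref{lem.qv} imply that
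$\int_0^{T_\eta}\Prob(E_s)ds\ge T_\eta/C$. Therefore $\E(\eta\NN_{T_\eta}\NN')\ge1/(C\eta)$.

On the other hand, $\eta\|I_1(T_\eta)-\NN_{T_\eta}\|_{L^2(\Omega)}=o(\lambda)$. The last integral
in \eqref{5.Z} depends only on $\xi_1^1$ and $W_1^1$, so it is orthogonal to $\NN'$. Multiplying
the first component of \eqref{5.Z} at $t=T$ by $\NN'$ and taking expectations, we obtain
$$
  \frac1{C\eta}\le\big(C\mathcal E+o(\lambda)\big)\frac{C}{\lambda\eta}.
$$
Thus $\lambda\le C\mathcal E$. \qed

\begin{appendix}
\section{Some auxiliary results}

\begin{lemma}[Growth of polynomials]\label{lem.poly}
If a polynomial $f$ of degree at most $m$ on a complex normed space is bounded by one on the ball
of radius $\eps$, then it is bounded by $R^m$ on the ball of radius $R\eps$, for every $R\ge1$.
\end{lemma}

\begin{proof}
For $\|\zeta\|\le\eps$, apply the maximum principle to $z\mapsto z^mf(\zeta/z)$ on the unit disc
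and take $z=1/R$.
\end{proof}

\begin{lemma}[Diagonal of a bilinear form]\label{lem.diag}
Let $b$ be a bilinear form with a smooth kernel such that $|b(g_1,g_2)|\le\|g_1\|\|g_2\|$. Then
$$
  \int\sup_{y\in B_1(x)}|b(\pa^\beta\delta_y,\pa^{\beta'}\delta_y)|dx\le C
  \qquad\mbox{for }|\beta|,|\beta'|\le d+2 .
$$
In particular, a linear form $f$ with a smooth kernel and $|f(g)|\le\|g\|$ satisfies
$\int\sup_{y\in B_1(x)}|f(\delta_y)|^2dx\le C$.
\end{lemma}

\begin{proof}
Pick one point $y_p$ in each of finitely many unit lattice cubes. With suitable unimodular numbers
$z_p$ and independent random signs $s_p$,
$$
  \sum_p|b(\pa^\beta\delta_{y_p},\pa^{\beta'}\delta_{y_p})|
  =\E\,b\Big(\sum_ps_pz_p\pa^\beta\delta_{y_p},\sum_ps_p\pa^{\beta'}\delta_{y_p}\Big)\le C,
$$
since both arguments have bounded norm. It remains to take the supremum over the points. The
second claim is the case $b=f\otimes f$.
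\end{proof}

\begin{lemma}[Standard inequalities]\label{lem.std}
{\rm (i)} {\rm(\cite[Lemma 7.1.1]{Hen})} If $y,a\ge0$ are integrable and
$y(t)\le a(t)+C\int_0^t(t-r)^{-1/2}y(r)dr$ on $[0,T]$, then
$y(t)\le a(t)+C'\int_0^t(t-r)^{-1/2}a(r)dr$ with $C'=C'(C,T)$.

{\rm (ii)} A continuous martingale with $\NN_0=0$ satisfies
$\Prob(\sup|\NN|\ge r,\ \langle\NN\rangle\le a)\le2e^{-r^2/(2a)}$. In particular,
$\|\sup|\NN|\|_{L^M}\le C\sqrt{Ma}$ if $\langle\NN\rangle\le a$.

{\rm (iii)} {\rm(Bernstein)} A sum of independent centered variables, each bounded by $b$, with
total variance $a$ has $L^M$ norm at most $C(\sqrt{Ma}+Mb)$.

{\rm (iv)} {\rm(Azuma)} A sum of $m$ martingale differences, each bounded by $b$, exceeds $r$ with
probability at most $e^{-r^2/(2mb^2)}$.
\end{lemma}
\end{appendix}

\end{document}
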